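\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Worst Case of Randomized Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst case of the greedy matching algorithm with uniformly random edge order, for graphs with large matching number $\nu$: up to isolated vertices, the expected size of the output is uniquely minimized by the clique $K_\nu$ with a pendant edge at each vertex. The proof combines a coupling of three greedy processes with a two-phase potential argument. We also show that the worst-case approximation ratio on graphs of maximum degree $\Delta$ is $1/2+(\ln\Delta+O(1))/(2\Delta)$, and that the ratio exceeds $0.586$ on planar graphs. The last two results improve bounds of Miller and Pritikin from 1997.
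\end{abstract}

\section{Introduction}

This paper identifies the graphs on which randomized greedy matching performs worst. The algorithm scans the edges of a graph in uniformly random order, and keeps an edge whenever it is disjoint from all edges kept so far. Its output is a maximal matching, so it has at least half the maximum size. In 1991 Dyer and Frieze~\cite{DF} showed that the random order does not improve the constant $1/2$. Their example, a clique with a pendant edge at each vertex, remains the standard hard instance for greedy matching under random edge arrivals~\cite{FLY}.

To our knowledge, even the order of the worst-case advantage over $1/2$ has remained open. On $n$ vertices the example has approximation ratio $1/2+\Theta(\ln n/n)$, while the known guarantees~\cite{DF,MP} only give $1/2+\Omega(1/n)$. The same logarithmic gap appears for graphs of bounded degree.

We prove three results.
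\begin{enumerate}[label={(\arabic*)}]
\item \textbf{Extremal Graph:} For every sufficiently large matching number, the Dyer--Frieze example is exactly the worst case, and it is the only one; see Theorem~\ref{thm:main} and Corollary~\ref{cor:n}.
\item \textbf{Bounded Degree:} We find the worst-case ratio for maximum degree $\Delta$ up to an additive error $O(1/\Delta)$; see Theorem~\ref{thm:maxdeg}.
\item \textbf{Sparse Graphs:} We give an explicit and asymptotically sharp guarantee in terms of the average degree; see Theorem~\ref{thm:avg}. For planar graphs it raises the known bound from $0.549$ to $0.586$.
\end{enumerate}

Section~\ref{sub:model} introduces the algorithm and the example, and Sections~\ref{sub:main} and~\ref{sub:degree} state the results. Earlier work is discussed in Section~\ref{sub:related}, and Section~\ref{sub:outline} is a guide to the proofs.

\subsection{Randomized greedy matching and the sunflower}\label{sub:model}

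All graphs are finite and simple. We run the algorithm in continuous time and allow an arbitrary starting set.

\begin{definition}[Greedy process]\label{def:process}
Let $G=(V,E)$ be a graph and $F\subseteq V$. Each edge carries an independent Poisson clock of rate $1$. The \textbf{greedy process} $(F_t)_{t\ge0}$ starts from $F_0=F$. Vertices in $F_t$ are called \textbf{free}, and the others \textbf{matched}. When the clock of an edge with two free ends rings, the edge is \textbf{picked} and both ends become matched.
\end{definition}

Started from $V$, the process picks the greedy matching for a uniformly random edge order. We write $\mu(G)$ for the expected size of this matching and $\nu(G)$ for the maximum size of a matching. If $G$ has an edge, its \textbf{ratio} is $r(G):=\mu(G)/\nu(G)$.

\begin{definition}[Sunflower]\label{def:sunflower}
The \textbf{sunflower} $S_k$ is obtained from $K_k$ by attaching a new vertex of degree one to each vertex. We set $g_0:=0$ and
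\begin{equation}\label{eq:g}
\delta_i:=\frac{1}{2\lfloor i/2\rfloor+1}\quad(i\ge1),\qquad g_k:=\sum_{i=1}^k\delta_i=1+\frac13+\frac13+\frac15+\frac15+\dots+\delta_k .
\end{equation}
\end{definition}

The name follows~\cite{FLY}. We have $\nu(S_k)=k$ and $\mu(S_k)=(k+g_k)/2$; see Claim~\ref{cl:sunflower}. Moreover, $g_k=\ln k+\gamma+\ln2-1+o(1)$, where $\gamma$ is Euler's constant.

\subsection{The extremal graph}\label{sub:main}

\begin{theorem}[The sunflower is the worst case]\label{thm:main}
There is a constant $\nu_0$ such that every graph $G$ with $\nu=\nu(G)\ge\nu_0$ satisfies
\begin{equation}\label{eq:main}
\mu(G)\ \ge\ \frac{\nu+g_\nu}{2}.
\end{equation}
Equality holds if and only if $G$ consists of $S_\nu$ and any number of isolated vertices.
\end{theorem}

\begin{corollary}[Worst ratio on $n$ vertices]\label{cor:n}
For all sufficiently large $n$, the unique $n$-vertex graph of minimum ratio is $S_{\lfloor n/2\rfloor}$, with an extra isolated vertex if $n$ is odd. Its ratio is $\frac12+\frac{\ln n+\gamma-1+o(1)}{n}$.
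\end{corollary}

Both statements are proved in Section~\ref{sec:main}.

\begin{remark}[Small graphs]
Some lower bound on $\nu$ is necessary: a triangle with one pendant edge has $\nu=2$ and $\mu=3/2$, whereas $\mu(S_2)=5/3$. The constant $\nu_0$ that our proof gives is very large, and we do not determine the smallest valid one.
\end{remark}

\begin{remark}[Idea of the proof]\label{rem:idea}
Fix a maximum matching. If any two of its edges are joined by at most one edge, then \eqref{eq:main} follows from a short submartingale argument. Additional edges can make the algorithm do worse in its last steps, as the previous remark shows. We must prove that they help by more than this in the earlier steps.

A coupling shows that each such edge yields a gain proportional to the time for which it is available. We then stop the process when about $k$ edges of the fixed matching are untouched, and write off those that still meet an additional edge. We do not control the cost of this for a given $k$. However, an average over many values of $k$ makes it an arbitrarily small fraction of the gain.
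\end{remark}

\subsection{Degree conditions}\label{sub:degree}

Our degree bounds use the function from Shearer's theorem on independent sets in triangle-free graphs~\cite{Sh}:
\begin{equation}\label{eq:f}
f(D):=\int_0^1\frac{1-s}{1+(D-1)s}\dd s=\frac{D\ln D-D+1}{(D-1)^2},\qquad D\ge0,
\end{equation}
where $f(0)=1$ and $f(1)=1/2$.

\begin{theorem}[Average degree]\label{thm:avg}
Let $G$ have at least one edge, and suppose that the vertices of some maximum matching induce a subgraph of average degree at most $d$. Then
\[
r(G)\ \ge\ \frac{1+f(2d-2)}{2}.
\]
In particular, every planar graph with an edge has $r(G)\ge(1+f(10))/2>0.586$.
\end{theorem}

The bound equals $\frac12+\frac{\ln d+O(1)}{4d}$ for large $d$. This is also the ratio of $S_{2d-1}$, which has average degree $d$.

\begin{theorem}[Maximum degree]\label{thm:maxdeg}
Let $\rho_\Delta$ be the infimum of $r(G)$ over graphs of maximum degree at most $\Delta$. As $\Delta\to\infty$,
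\[
\frac12+\frac{\ln\Delta-1-o(1)}{2\Delta}\ \le\ \rho_\Delta\ \le\ \frac12+\frac{\ln\Delta+\gamma+\ln2-1+o(1)}{2\Delta}.
\]
\end{theorem}

These two theorems are proved in Section~\ref{sec:degree}. The exact planar constant and the exact value of $\rho_\Delta$ remain open.

\subsection{Related work}\label{sub:related}

\textbf{Worst-case guarantees.} Dyer and Frieze~\cite{DF} proved that $\mu$ cannot increase when a vertex is deleted, a fact we use throughout. They showed that the worst-case ratio is $0.769\ldots$ for forests and at least $6/11$ for planar graphs. Miller and Pritikin~\cite{MP} improved the planar bound to $(\sqrt{26}-4)/2=0.549\ldots$, gave planar graphs of ratio below $0.685$, and proved
\[
\rho_\Delta\ \ge\ \tfrac12\Bigl(\sqrt{(\Delta-1)^2+1}-\Delta+2\Bigr)=\frac12+\frac{1+o(1)}{4\Delta}.
\]

\smallskip
\textbf{Other inputs and other algorithms.} Greedy matching on random graphs was analysed by Tinhofer~\cite{T} and by Dyer, Frieze and Pittel~\cite{DFP}. Choosing a random vertex and then a random neighbour does beat $1/2$ by a constant~\cite{ADFS}; see~\cite{BP} for rules based on degrees. Under random edge arrivals one can also beat $1/2$ by rejecting some edges~\cite{GS,FLY}.

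\smallskip
\textbf{Techniques.} Lemma~\ref{lem:discrepancy} is the standard alternating-path coupling for greedy matchings, cf.~\cite{KVV,ADFS}. The proof of Theorem~\ref{thm:avg} adapts Shearer's induction on the average degree~\cite{Sh}, and arrives at the same differential equation.

\subsection{Outline of the proofs}\label{sub:outline}

Section~\ref{sec:prelim} collects basic properties of the greedy process. Section~\ref{sec:degree} proves the degree bounds. Section~\ref{sec:main} proves the extremal result, using Theorem~\ref{thm:avg} as a rough first estimate.

\section{Basic properties of the greedy process}\label{sec:prelim}

\begin{lemma}[One discrepancy]\label{lem:discrepancy}
Run two greedy processes with the same clocks, from $F$ and from $F\setminus\{z\}$, where $z\in F$. At all times their free sets differ in exactly one vertex, and the first process has picked at least as many edges as the second. In particular, $\mu(G-z)\le\mu(G)$.
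\end{lemma}

\begin{proof}
Suppose that one free set equals the other together with a vertex $u$. A ring has the same effect on both, unless it is on an edge $uy$ with $y$ free. In that case the larger set loses $u$ and $y$, and $y$ becomes the only difference. The statement about the number of picks follows by counting free vertices.
\end{proof}

For lower bounds we may therefore delete the vertices missed by a maximum matching. \emph{Unless stated otherwise, we assume from now on that $G$ has a fixed perfect matching with $\nu$ edges.} We call these edges \textbf{pairs}.

\begin{definition}[Intact pairs, links and orphans]\label{def:state}
Let $F$ be a set of free vertices. A pair is \textbf{intact} if both its vertices are free. A \textbf{link} is an edge joining two different intact pairs. An \textbf{orphan} is a free vertex whose partner is matched.

We write $N=N(F)$ for the number of intact pairs, $m=m(F)$ for the number of links, and $w=w(F)$ for the number of edges of $G[F]$ that contain an orphan. The union of the intact pairs is denoted by $F^\circ$.
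\end{definition}

The process leaves $F$ at rate $N+m+w$, and $N+m\le2N^2$. Each pick decreases $N$ by at most two.

\begin{definition}[Gain]\label{def:gain}
A pair is \textbf{completed} at the moment when both its vertices have become matched. The \textbf{gain} $\Gamma(F)$ is the expected number of pairs completed after time $0$ in the process started from $F$.
\end{definition}

Every intact pair eventually has at least one matched vertex. Counting matched vertices and applying Lemma~\ref{lem:discrepancy} gives
\begin{equation}\label{eq:gain}
\Gamma(F)=2\mu(G[F])-N(F),\qquad \Gamma(F)\ge\Gamma(F^\circ).
\end{equation}
For a graph $H$ with a perfect matching we also write $\Gamma(H):=2\mu(H)-\nu(H)$. This does not depend on the choice of the matching.

Treating even and odd $j$ separately, one obtains from \eqref{eq:g} that
\begin{equation}\label{eq:delta}
\frac{j-1}{2}\,(\delta_j+\delta_{j-1})=1-\delta_j\quad(j\ge2),\qquad j\delta_j\le1\quad(j\ge1).
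\end{equation}

\begin{claim}[Gain of the sunflower]\label{cl:sunflower}
We have $\Gamma(S_k)=g_k$.
\end{claim}

\begin{proof}
This is clear for $k\le1$. For $k\ge2$, each of the $k$ pendant picks completes a pair and leaves $S_{k-1}$. Each of the $\binom k2$ other picks leaves $S_{k-2}$ and two isolated vertices. The claim follows by induction, because $k(1-\delta_k)=\binom k2(\delta_k+\delta_{k-1})$ by \eqref{eq:delta}.
\end{proof}

\section{Proof of the degree bounds}\label{sec:degree}

\subsection{Average degree}

The integral in \eqref{eq:f} shows that $f$ is positive, decreasing and convex. Differentiating the closed form gives Shearer's equation
\begin{equation}\label{eq:ode}
(D+1)f(D)=1+(D-D^2)f'(D),\qquad D>0.
\end{equation}
We also need the estimate
\begin{equation}\label{eq:fprime}
-(7D-9)f'(D)\le1,\qquad D>0.
\end{equation}
It is trivial for $D\le1$. For $D>1$ it follows from
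\[
-(D-1)f'(D)=\int_0^1(1-s)\,\frac{(D-1)s}{(1+(D-1)s)^2}\dd s\le\frac18 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
A graph $H$ with $N$ pairs and $m$ links has average degree $1+m/N$. It therefore suffices to prove, by induction on $N$, that
\begin{equation}\label{eq:shearer}
\Gamma(H)\ge Nf(D),\qquad\text{where } D:=2m/N.
\end{equation}
This is clear if $m=0$, so let $m>0$. Put $\alpha:=f(D)-Df'(D)$ and $\beta:=-2f'(D)>0$, so that $Nf(D)=\alpha N-\beta m$. By induction and convexity, a graph with $N'<N$ pairs and $m'$ links has gain at least $\alpha N'-\beta m'$.

For an edge $e=uv$ define
\[
\varepsilon_e:=2+2\mu(H-u-v)-N-(\alpha N-\beta m).
\]
Conditioning on the first pick, we see that \eqref{eq:shearer} is equivalent to $\sum_e\varepsilon_e\ge0$. Let $D_a$ be the number of links that meet the pair $a$.

\smallskip
\emph{Pairs.} If $e$ is the pair $a$, then $\varepsilon_e\ge1-\alpha+\beta D_a$. The pairs thus contribute at least $N(1-\alpha+\beta D)$ in total.

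\smallskip
\emph{Links.} Suppose that the pairs $a=uu'$ and $b=vv'$ are joined by exactly $\ell\in\{1,2,3,4\}$ links, one of which is $e=uv$. Deleting $u'$ and $v'$ as well, and using Lemma~\ref{lem:discrepancy}, we get
\begin{equation}\label{eq:link1}
\varepsilon_e\ge-2\alpha+\beta(D_a+D_b-\ell).
\end{equation}
If $u'v'$ is also an edge, then $H-u-v$ has a perfect matching containing $u'v'$, with at most $m-\ell$ links. In that case we also have
\begin{equation}\label{eq:link2}
\varepsilon_e\ge1-\alpha+\beta\ell .
\end{equation}
Let $\psi_a:=2D-D^2/D_a$, so that $\psi_a\le\min\{D_a,2D\}$, and put
\[
t_{ab}:=-2\alpha+\beta(\psi_a+\psi_b-2).
\]
We claim that the average of $\varepsilon_e$ over the $\ell$ links between $a$ and $b$ is at least $t_{ab}$. For $\ell\le2$ this follows from \eqref{eq:link1}. For $\ell\ge3$, a link to which \eqref{eq:link2} applies satisfies
\[
\varepsilon_e-t_{ab}-\frac\beta2\ \ge\ 1+\alpha-\beta\Bigl(4D-\frac92\Bigr)=1+f(D)+(7D-9)f'(D)\ \stackrel{\eqref{eq:fprime}}{\ge}\ 0 .
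\]
If $\ell=4$, this covers all four links. If $\ell=3$, it covers two of them, and the third has $\varepsilon_e\ge t_{ab}-\beta$ by \eqref{eq:link1}. This proves the claim.

Now $\sum_{a:D_a>0}D_a\psi_a\ge2D\cdot ND-ND^2=ND^2$, so the links contribute at least $-ND(\alpha+\beta)+\beta ND^2$. Altogether,
\[
\frac1N\sum_e\varepsilon_e\ \ge\ 1-(D+1)\alpha+\beta D^2=1-(D+1)f(D)+(D-D^2)f'(D)\stackrel{\eqref{eq:ode}}{=}0 .
\]
This proves \eqref{eq:shearer}. For planar graphs we may take $d=6$, and $f(10)=(10\ln10-9)/81>0.173$.
\end{proof}

\subsection{Maximum degree}

Applying Theorem~\ref{thm:avg} with $d=\Delta$ would lose a factor of two. We recover it by showing that, when the ratio is close to $1/2$, few pairs have two vertices of large degree.

\begin{proof}[Proof of Theorem~\ref{thm:maxdeg}]
The upper bound is the ratio of $S_\Delta$. For the lower bound, let $a=vv'$ be a pair whose vertices lie in $d$ and $d'$ links, respectively, and let $p_a$ be the probability that $a$ is completed.

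The pair itself is picked with probability at least $1/(2\Delta)$. There are at least $dd'-\Delta$ ways to choose disjoint links $vz$ and $v'z'$. For each choice, with probability at least $1/(8\Delta^2)$, these are the first two to ring among the at most $4\Delta$ edges meeting $\{v,z,v',z'\}$, and then both are picked. All these outcomes are mutually exclusive, so
\[
p_a\ge\frac1{2\Delta}+\frac{dd'-\Delta}{8\Delta^2}\ge\frac{dd'}{8\Delta^2}.
\]
Since $(\Delta-d)(\Delta-d')\ge0$, we obtain $d+d'\le\Delta+dd'/\Delta\le\Delta(1+8p_a)$.

The average of $p_a$ over all pairs is $p:=\Gamma(G)/\nu=2r(G)-1$. Hence $2m/\nu\le\Delta(1+8p)$, and \eqref{eq:shearer} gives $p\ge f(\Delta(1+8p))$. It follows that either $p>\ln\Delta/\Delta$, or
\[
p\ge f(\Delta+8\ln\Delta)=\frac{\ln\Delta-1-o(1)}{\Delta}.\qedhere
\]
\end{proof}

\section{Proof of the extremal result}\label{sec:main}

We first define a random variable that measures how far a run of the process is from a run on a sunflower. We then state two lemmas about it and deduce Theorem~\ref{thm:main}. The lemmas are proved in Sections~\ref{sub:coupling} and~\ref{sub:phases}.

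By \eqref{eq:gain} and \eqref{eq:shearer} we have $\Gamma(F)\ge Nf(4N)$, which tends to infinity with $N$. We may thus fix an absolute constant $N_0\ge4$ such that
\begin{equation}\label{eq:N0}
\Gamma(F)\ge2\qquad\text{whenever } N(F)>N_0 .
\end{equation}
Let $\tau_k$ be the first time at which $N(F_t)\le k$, and put $\tau:=\tau_{N_0}$.

\begin{definition}[Defect]\label{def:defect}
An intact pair is \textbf{low} if each of its vertices lies in at most one link. Let $L(F)$ be the number of low pairs. A state $F$ is \textbf{clean} if $w(F)=0$ and $G[F^\circ]$ is a sunflower. The \textbf{defect} of a run is $U:=U_1+U_2+U_3$, where $U_1$ is the number of edges that contain an orphan when they are picked, and
\[
U_2:=\int_0^\tau L(F_t)\dd t,\qquad U_3:=\indic{F_\tau\text{ is not clean}} .
\]
\end{definition}

\begin{definition}[Excess]\label{def:excess}
For an intact pair $a$, let $x_a(F)$ be the smaller of the numbers of links at its two vertices. For other pairs let $x_a(F):=0$. The \textbf{excess} of $F$ is $X(F):=\sum_ax_a(F)$.
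\end{definition}

Observe that $X\le m$. We write $\ev_F$ for expectation when the process starts from $F$, and $\ev:=\ev_V$.

\begin{lemma}[Excess forces defect]\label{lem:excess}
There is an absolute constant $C$ such that
\[
\ev\int_0^\tau X(F_t)\dd t\le C\,\ev U .
\]
\end{lemma}

\begin{lemma}[Two-phase bound]\label{lem:phases}
There is an absolute constant $c>0$ such that, whenever $N_0+2\le k\le\nu$,
\[
\Gamma(G)\ \ge\ g_\nu+c\,\ev U-\frac2k\,\ev\int_0^\tau X(F_t)\dd t-\frac{4g_k}{k}\,\ev X(F_{\tau_k}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k_0\ge N_0+2$ with $2C/k_0\le c/4$, and let $I$ be the set of even integers in $[k_0,\nu]$. For $k\in I$ we have $N(F_{\tau_k})\in\{k-1,k\}$. These times $\tau_k$ are therefore distinct and smaller than $\tau$.

Consider the holding interval that starts at $\tau_k$, together with the pick that ends it. Given $F_{\tau_k}$, its expected contribution to $\int_0^\tau X(F_t)\dd t+U_1$ is
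\[
\frac{X+w}{N+m+w}\ \ge\ \frac{X}{N+m}\ \ge\ \frac{X}{2k^2},
\]
with all quantities evaluated at $F_{\tau_k}$. Summing over $k$ and using Lemma~\ref{lem:excess}, we get
\begin{equation}\label{eq:average}
\sum_{k\in I}\frac{1}{8kg_k}\cdot\frac{4g_k}{k}\,\ev X(F_{\tau_k})\ \le\ (C+1)\,\ev U .
\end{equation}
Since $g_k\sim\ln k$, the sum of $1/(kg_k)$ over even $k$ diverges. So there is $\nu_0\ge k_0$ such that $\sum_{k\in I}1/(8kg_k)\ge4(C+1)/c$ for $\nu\ge\nu_0$. By \eqref{eq:average}, some $k\in I$ then satisfies $\frac{4g_k}k\ev X(F_{\tau_k})\le\frac c4\ev U$. With this $k$, Lemmas~\ref{lem:excess} and~\ref{lem:phases} give
\begin{equation}\label{eq:stability}
\Gamma(G)\ge g_\nu+\frac c2\,\ev U .
\end{equation}
This proves \eqref{eq:main} for graphs with a perfect matching. Lemma~\ref{lem:discrepancy} extends it to all graphs.

\smallskip
\emph{Equality, when $G$ has a perfect matching.} If $\Gamma(G)=g_\nu$, then $\ev U=0$ by \eqref{eq:stability}, and so $X(V)=0$ by Lemma~\ref{lem:excess}. Thus every pair has a vertex of degree one. If two pairs were not linked, then with positive probability the first $\nu-N_0$ picks would be other pairs, and we would have $U_3=1$. Hence $G=S_\nu$.

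\smallskip
\emph{Equality in general.} If equality holds in \eqref{eq:main}, then by the above the vertices of a maximum matching induce $S_\nu$. Suppose that some other vertex $z$ is not isolated. By maximality, an edge $e$ joins $z$ to some pair. Let $u$ be the clique vertex of that pair, and $v$ another clique vertex. Let the clocks ring first on $e$, then on $uv$, and then on all the pairs. The process started from $V(S_\nu)\cup\{z\}$ picks $\nu$ edges, while the one started from $V(S_\nu)$ picks $\nu-1$. This event has positive probability, so Lemma~\ref{lem:discrepancy} gives $\mu(G)>\mu(S_\nu)$, a contradiction. Conversely, $S_\nu$ with isolated vertices attains equality by Claim~\ref{cl:sunflower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
The sequence $g_k/k$ decreases strictly to $0$. By \eqref{eq:shearer}, graphs with $\nu<\nu_0$ have ratio at least $(1+f(4\nu_0))/2$, which exceeds $r(S_{\lfloor n/2\rfloor})$ for large $n$. Theorem~\ref{thm:main} applies to all other graphs.
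\end{proof}

\subsection{Coupling of three greedy processes}\label{sub:coupling}

Here we prove Lemma~\ref{lem:excess}. Picking a link at one vertex of a pair turns the other vertex into an orphan, which contributes to $U_1$ if it is matched later. The difficult pairs are those for which this is unlikely at both vertices. Put $\eta:=1/(24+4N_0^2)$.

\begin{definition}[Shielded pair]\label{def:shielded}
An intact pair $a=vv'$ is \textbf{shielded} in the state $F$ if there are links $v'y$ and $vy'$ such that
\begin{itemize}
\item starting from $F\setminus\{v',y\}$, the probability that $v$ is ever matched is at most $\eta$, and
\item starting from $F\setminus\{v,y'\}$, the probability that $v'$ is ever matched is at most $\eta$.
\end{itemize}
\end{definition}

\begin{claim}[Shielded pairs force defect]\label{cl:shielded}
If $N(F)>N_0$ and $a$ is shielded in $F$, then
\[
3\,\ev_F\int_0^\tau\indic{a\text{ is low in }F_t}\dd t+\prob_F\bigl(a\text{ is intact in }F_\tau,\ F_\tau\text{ is not clean}\bigr)\ \ge\ \frac12 .
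\]
\end{claim}

\begin{proof}
Let $\lambda$ denote the expected integral in the statement. Using the same clocks, run the processes $F_t$, $F^1_t$ and $F^2_t$ from $F$, $F\setminus\{v',y\}$ and $F\setminus\{v,y'\}$, respectively. In this proof $\prob$ and $\ev$ refer to this coupling.

Let $T$ be the time at which $a$ stops being intact in $F_t$. Let $\zeta$ be the first time at which $v$ is matched in $F^1_t$ or $v'$ is matched in $F^2_t$. Let $\kappa_t$ be the number of neighbours of $v$ in $F^1_t$ plus the number of neighbours of $v'$ in $F^2_t$. This is the rate at which $\zeta$ occurs, so
\begin{equation}\label{eq:kappa}
\ev\int_0^\zeta\kappa_t\dd t=\prob(\zeta<\infty)\le2\eta .
\end{equation}

Before time $T\wedge\zeta$, none of the three processes picks an edge at $v$ or $v'$. During this period $F_t\setminus a$ and $F^1_t\setminus a$ thus coincide with greedy processes whose starting sets differ only in $y$. By Lemma~\ref{lem:discrepancy} they differ in exactly one vertex. The same holds for $F_t\setminus a$ and $F^2_t\setminus a$. For $t<T\wedge\zeta$ we conclude that
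\begin{enumerate}[label=(\roman*)]
\item $T$ occurs at rate at most $3+\kappa_t$, where the edge $a$ accounts for one unit;
\item if $\kappa_t=0$, then $a$ is low in $F_t$.
\end{enumerate}

Let $\theta:=T\wedge\zeta\wedge\tau$. By (ii) and \eqref{eq:kappa} we have $\ev\theta\le\lambda+2\eta$. By (i) and \eqref{eq:kappa} we then have $\prob(T=\theta)\le3\,\ev\theta+2\eta\le3\lambda+8\eta$. Hence the event $B:=\{\tau<T\wedge\zeta\}$ satisfies
\[
\prob(B)\ge1-3\lambda-10\eta .
\]

Suppose that $B$ occurs and $F_\tau$ is clean. Then $a$ is a pendant edge of a sunflower with at least $N_0-1\ge3$ pairs, so $a$ is not low. By (ii), $\kappa_t\ge1$ until either $\zeta$ occurs or $F_t$ jumps, and $F_t$ jumps at rate at most $N_0^2$. So, conditionally, $\zeta<\infty$ with probability at least $1/(N_0^2+1)$. With \eqref{eq:kappa} this yields $\prob(B,\ F_\tau\text{ is clean})\le2\eta(N_0^2+1)$. Therefore
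\[
3\lambda+\prob(B,\ F_\tau\text{ is not clean})\ge1-\eta(12+2N_0^2)=\frac12 .
\]
Since $a$ is intact in $F_\tau$ on the event $B$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Fix a pair $a$. If $a$ is intact and not shielded, then one of its vertices has the following property: after any link at this vertex is picked, the other vertex of $a$ is eventually matched with probability greater than $\eta$. Such picks occur at rate at least $x_a$. By the Markov property,
\[
\eta\,\ev\int_0^\tau x_a(F_t)\indic{a\text{ is not shielded in }F_t}\dd t\le\prob(\text{a vertex of $a$ is matched as an orphan}).
\]
Summed over $a$, the right-hand side is at most $2\,\ev U_1$.

Next, let $\pi_a$ be the probability that $a$ is shielded at some time before $\tau$. While $a$ is intact, it stops being intact at rate at least $x_a$. So $\ev_F\int_0^\infty x_a(F_t)\dd t\le1$ for every $F$. Applying this at the first time at which $a$ is shielded gives
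\[
\ev\int_0^\tau x_a(F_t)\indic{a\text{ is shielded in }F_t}\dd t\le\pi_a .
\]
Apply Claim~\ref{cl:shielded} at the same stopping time, and sum over $a$. At most $N_0$ pairs are intact at time $\tau$, so we obtain $\sum_a\pi_a\le6\,\ev U_2+2N_0\,\ev U_3$. The lemma follows with $C=2/\eta$.
\end{proof}

\subsection{The two-phase potential}\label{sub:phases}

It remains to prove Lemma~\ref{lem:phases}. Let $Z_t$ be the number of pairs completed during $(0,t]$. Given a set $A$ of intact pairs, let $A_t$ consist of those that are still intact at time $t$. We follow the potential $Z_t+g_{|A_t|}$. Its \textbf{drift} in a given state is the sum of its increments over all available picks.

\begin{claim}[Drift of the potential]\label{cl:drift}
Let $j=|A_t|$. For an intact pair $a$, let $D_a$ be the number of links between $a$ and pairs in $A_t\setminus\{a\}$. If $j\ge2$, the drift is at least
\begin{equation}\label{eq:drift}
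(1-\delta_j)\,w+(1-\delta_j)\sum_{a\in A_t}\Bigl(1-\frac{D_a}{j-1}\Bigr)+\sum_{\text{intact }a\notin A_t}(1-\delta_jD_a).
\end{equation}
For $j\le1$ the same holds without the middle term, where $\delta_0:=0$.
\end{claim}

\begin{proof}
Picking an edge that contains an orphan completes at least one pair and destroys at most one intact pair. Its increment is therefore at least $1-\delta_j$. Picking a pair has increment $1-\delta_j$ if the pair is in $A_t$, and $1$ otherwise. Picking a link has increment $-(\delta_j+\delta_{j-1})$, $-\delta_j$ or $0$, according as it meets two, one or no pairs of $A_t$. Now sum these increments and use \eqref{eq:delta}.
\end{proof}

In the second phase we use a set $A$ for which no term of \eqref{eq:drift} is negative.

\begin{definition}[Protected set]\label{def:protected}
A set $A$ of intact pairs is \textbf{protected} if one can choose a vertex in every intact pair, called its \textbf{core}, so that each link meeting a pair of $A$ joins two cores.
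\end{definition}

\begin{lemma}[Second phase]\label{lem:protected}
There is an absolute constant $c\in(0,1/3]$ such that, if $N(F)>N_0$ and $A$ is protected in $F$, then
\[
\Gamma(F)\ge g_{|A|}+c\,\ev_FU .
\]
\end{lemma}

\begin{proof}
The set $A_t$ stays protected, with the same cores. In \eqref{eq:drift} we thus have $D_a\le j-1$ for $a\in A_t$, and $D_a\le j$ for all other intact pairs. Moreover, $D_a\le1$ if $a$ is low. Since $j\delta_j\le1$, every summand is non-negative, and for $j\ge3$ the drift is at least $(w+L)/3$. In particular, a state with a protected set of size $j$ always has gain at least $g_j$.

Let $\sigma$ be the minimum of $\tau$ and the first time at which $|A_t|\le2$. By Dynkin's formula,
\[
\Gamma(F)-g_{|A|}\ \ge\ \frac13\,\ev_F\int_0^\sigma(w+L)(F_t)\dd t+\ev_F\bigl[\Gamma(F_\sigma)-g_{|A_\sigma|}\bigr].
\]
On the other hand,
\[
\ev_FU=\ev_F\int_0^\sigma(w+L)(F_t)\dd t+\ev_F\bigl[\ev_{F_\sigma}U\bigr].
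\]
So it suffices to prove, for each possible state $F'=F_\sigma$ and $j=|A_\sigma|$, that
\begin{equation}\label{eq:end}
\Gamma(F')-g_j\ge c\,\ev_{F'}U .
\end{equation}
Pairs are completed at rate at least $w+N\ge w+L$, so we always have $\ev_{F'}U\le\Gamma(F')+1$. There are three cases.

\smallskip
\emph{Case 1: $N(F')>N_0$.} Then $j\le2$, so $g_j\le4/3$, while $\Gamma(F')\ge2$ by \eqref{eq:N0}. Hence $\Gamma(F')-g_j\ge\frac29(\Gamma(F')+1)$.

\smallskip
\emph{Case 2: $N(F')\le N_0$ and $F'$ is clean.} No present or future orphan has a free neighbour, so $\ev_{F'}U=0$ and \eqref{eq:end} holds.

\smallskip
\emph{Case 3: $N(F')\le N_0$ and $F'$ is not clean.} Since $g_j\le g_{N_0}$, it is enough to bound $\Gamma(F')-g_j$ from below by a positive absolute constant. Let $H:=G[(F')^\circ]$, and note that $N(F')\ge N_0-1\ge3$.

Suppose first that $j=N(F')$ and $H$ is a sunflower. Then $w\ge1$. Until the first pick the drift is at least $w/3$, and afterwards it is non-negative. Therefore
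\[
\Gamma(F')-g_j\ \ge\ \frac{w}{3(2N_0^2+w)}\ \ge\ \frac1{3(2N_0^2+1)} .
\]

Otherwise, run the process on $H$. If $j=N(F')$, then all links join cores and some two cores are non-adjacent, so the initial drift is positive. If $j<N(F')$, then with positive probability the first $j$ picks are the pairs of $A_\sigma$, after which the drift is positive. In both situations $\Gamma(H)>g_j$. As $H$ has at most $2N_0$ vertices, there are only finitely many possibilities for $(H,j)$ up to isomorphism. Since $\Gamma(F')\ge\Gamma(H)$ by \eqref{eq:gain}, this gives the required constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
In a given state, choose as the core of each intact pair a vertex that lies in at least as many links as its partner. Call a link \textbf{stray} if it does not join two cores. There are at most $X$ stray links.

In the first phase, up to time $\tau_k$, we apply Claim~\ref{cl:drift} with $A$ the set of all pairs, so that $j=N>k$. Every pair meets at most $N-1$ non-stray links, and a low pair meets at most one. Stray links add at most $2X$ to $\sum_aD_a$. The drift is therefore at least $(w+L)/3-2X/k$, and Dynkin's formula gives
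\begin{equation}\label{eq:phase1}
\Gamma(G)-g_\nu\ \ge\ \frac13\,\ev\int_0^{\tau_k}(w+L)(F_t)\dd t-\frac2k\,\ev\int_0^\tau X(F_t)\dd t+\ev\bigl[\Gamma(F_{\tau_k})-g_{N(F_{\tau_k})}\bigr].
\end{equation}

At time $\tau_k$ we have $N\in\{k-1,k\}$, so $N>N_0$. Now let $A$ be the set of intact pairs that meet no stray link. This set is protected, and $|A|\ge N-2X$. Since $(\delta_i)_{i\ge1}$ is non-increasing, we have $g_{|A|}\ge|A|\,g_N/N$, and so
\[
g_N-g_{|A|}\le\frac{2Xg_N}{N}\le\frac{4g_k}{k}\,X .
\]
Lemma~\ref{lem:protected} now gives
\[
\Gamma(F_{\tau_k})-g_{N(F_{\tau_k})}\ \ge\ c\,\ev_{F_{\tau_k}}U-\frac{4g_k}{k}\,X(F_{\tau_k}).
\]
We substitute this into \eqref{eq:phase1}. Since $c\le1/3$ and
\[
\ev U=\ev\int_0^{\tau_k}(w+L)(F_t)\dd t+\ev\bigl[\ev_{F_{\tau_k}}U\bigr],
\]
the lemma follows.
\end{proof}

\end{document}
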